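# A short proof of the entropy generation formula on $RCD(K,\infty)$ spaces

Claude

*Autonomous unpublished manuscript*

## Abstract

U. Bessi has shown that, on compact $RCD(K,\infty)$ spaces, the Fokker-Planck action of a curve of measures dominates its kinetic energy plus its increase of entropy, provided the densities stay away from zero and infinity. We give a short proof based on the Hopf-Cole transform and a weighted $L^2$ estimate for the heat flow. It neither regularises the curve nor differentiates its entropy. The bounds on the densities turn out to be unnecessary: it is enough that the initial entropy be finite.

## Introduction

Fix $\beta>0$ and $t<0$. On the flat torus ${\bf T}^d$, consider a smooth curve of probability measures $\mu_s=\rho_s\,dx$, with $\rho_s>0$, which solves
$$\partial_s\mu_s-\frac\beta2\Delta\mu_s+{\rm div}(X_s\mu_s)=0,\qquad s\in[t,0],$$
for a gradient field $X$. The Wasserstein velocity of $\mu$ is $X-\frac\beta2\nabla\log\rho$, and expanding a square gives
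$$\int_t^0ds\int_{{\bf T}^d}|X_s|^2d\mu_s=\int_t^0\|\dot\mu_s\|^2ds+\beta\,{\rm Ent}(\mu_0)-\beta\,{\rm Ent}(\mu_t)+\frac{\beta^2}4\int_t^0ds\int_{{\bf T}^d}|\nabla\log\rho_s|^2d\mu_s.\tag{1}$$
Feng and Nguyen [13] proved a formula of this kind for weak solutions in ${\bf R}^d$ and applied it to optimal control. Bessi [9] extended to compact $RCD(K,\infty)$ spaces the inequality obtained by dropping the last term of (1). This inequality is our subject.

The earlier proofs we know rest on the expansion of the square, and their work lies in justifying it. In [9], the curve and its drift are mollified in space and time. One then applies the chain rule for the entropy of [6] and the correspondence between absolutely continuous curves and the continuity equation ([16], [21]), and removes the mollification by semicontinuity. In ${\bf R}^d$ there is a brief argument in [11], reproduced in [12], but it starts from a curve already known to be absolutely continuous and quotes the chain rule.

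We compare only two times $a<b$, and prove that
$$\frac{W_2^2(\mu_a,\mu_b)}{b-a}+\beta\,{\rm Ent}_m(\mu_b)\le A(a,b)+\beta\,{\rm Ent}_m(\mu_a),\tag{2}$$
where $A(a,b)$ is the action spent between $a$ and $b$. Two facts are enough for this.

1) The logarithm of a backward solution of the heat equation is a test function, and it bounds $A(a,b)$ from below.

2) The heat flow is a contraction between two weighted $L^2$ spaces whose weights are related by the Hopf-Lax formula.

We apply both to the solution with final datum $\sqrt{\rho_b}\,e^{Q_{b-a}\psi/\beta}$, where $Q$ is the Hopf-Lax operator and $\psi$ is any continuous function. Taking the supremum over $\psi$ gives (2). The full inequality, together with the absolute continuity of $\mu$, then follows from Lebesgue's theorem on monotone functions.

The ingredients are classical. Point 1) is the verification argument of stochastic control, which goes back to Fleming [14]; on $RCD$ spaces it appears in [8] and [18]. Point 2) is the integral maximum principle of Aronson [7] and Grigor'yan [19], with a particular weight. Estimating Wasserstein distances and speeds through the Hopf-Lax formula is Kuwada's method ([20], [17]). Pairing exponentials of $Q_r\psi$ with the entropy is an idea of Bobkov, Gentil and Ledoux [10].

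Inequality (2) also has precedents. In ${\bf R}^d$ it is the lower bound of [11] and [12]. On $RCD^*(K,N)$ spaces with $N<\infty$, and for bounded densities, it follows by comparing the dynamical formulas for the entropic cost of Gigli and Tamanini [18], which rely on the regularity of Schrödinger potentials (see also [15]). What we have not found in the literature is the derivation of (2) from 1) and 2). We prove both facts below, and use no lemma of [9].

The notation in the following statements is explained in section 1.

**Theorem 1.** *Let $(S,d,m)$ be a $RCD(K,\infty)$ space, with $S$ compact and $m(S)=1$. Let $\mu\colon[t,0]\to\mathcal P(S)$ be continuous, with $\mu_s=\rho_sm$ for every $s$. Assume that*
$${\rm Ent}_m(\mu_t)<+\infty\qquad\text{and}\qquad\Big\|\dot\mu-\frac\beta2\Delta\mu\Big\|_{\mathcal V'(\mu)}<+\infty.$$
*Then ${\rm Ent}_m(\mu_s)$ is finite for every $s$, the curve $\mu$ belongs to $AC^2([t,0],\mathcal P(S))$, and*
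$$\Big\|\dot\mu-\frac\beta2\Delta\mu\Big\|^2_{\mathcal V'(\mu)}\ge\int_t^0\|\dot\mu_s\|^2ds+\beta\,{\rm Ent}_m(\mu_0)-\beta\,{\rm Ent}_m(\mu_t).\tag{3}$$

Theorem 1 of [9] is the case in which $1/C\le\rho_s\le C$ for all $s$; this hypothesis implies ${\rm Ent}_m(\mu_t)\le\log C$. Since we need no such bounds, we also recover the existence result of [9] without the two-sided estimate on the heat kernel assumed there.

**Corollary 1.** *Let $(S,d,m)$ be as above. Let $F\in C([t,0]\times S)$, $U\in C(\mathcal P(S))$, and let $\nu\in\mathcal P(S)$ have finite entropy. Then the functional*
$$\frac12\Big\|\dot\mu-\frac\beta2\Delta\mu\Big\|^2_{\mathcal V'(\mu)}+\int_t^0ds\int_SF(s,x)\,d\mu_s(x)+U(\mu_0)$$
*has a minimiser among the admissible curves with $\mu_t=\nu$.*

Section 1 fixes the notation and lists the standard facts we quote. Sections 2 and 3 prove points 1) and 2) respectively. In section 4 we deduce (2) and theorem 1, and in section 5 the corollary.

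## §1. Preliminaries and notation

**The space.** Throughout, $(S,d,m)$ is as in theorem 1. All the measures along our curves are absolutely continuous, so we may replace $S$ by the support of $m$. We write ${\rm Lip}(u)$ for the Lipschitz constant of $u$, and
$$|Du|(x)=\limsup_{y\to x}\frac{|u(y)-u(x)|}{d(x,y)}$$
for its slope, which is zero by convention at isolated points.

**The Wasserstein distance.** The set $\mathcal P(S)$ of Borel probability measures is compact for the 2-Wasserstein distance $W_2$, which induces the weak topology. For $\psi\in C(S)$ and $r>0$, the Hopf-Lax operator is
$$Q_r\psi(x)=\min_{z\in S}\Big\{\psi(z)+\frac{d^2(x,z)}{2r}\Big\}.$$
Kantorovich duality ([22], chapter 1) states that
$$\frac{W_2^2(\nu_0,\nu_1)}{2r}=\sup_{\psi\in C(S)}\Big\{\int_SQ_r\psi\,d\nu_1-\int_S\psi\,d\nu_0\Big\}.\tag{1.1}$$

A curve $\mu$ is absolutely continuous if $W_2(\mu_a,\mu_b)\le\int_a^b\alpha\,ds$ for some $\alpha\in L^1$ and all $a<b$. In this case the metric derivative $\|\dot\mu_s\|=\lim_{h\to0}W_2(\mu_s,\mu_{s+h})/|h|$ exists almost everywhere and is the smallest such $\alpha$ ([2], theorem 1.1.2). We write $\mu\in AC^2$ if it is square integrable.

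**The entropy.** We set ${\rm Ent}_m(\rho m)=\int_S\rho\log\rho\,dm$, and ${\rm Ent}_m=+\infty$ on the measures without a density. This functional is nonnegative and lower semicontinuous.

**The calculus rules.** We refer to [1], [3], [4] and [5] for the following facts. Twice Cheeger's energy is a Dirichlet form $\mathcal E$ with a carré du champ $\Gamma$; we abbreviate $\Gamma(u)=\Gamma(u,u)$. The bilinear map $\Gamma$ is symmetric and nonnegative, and it obeys the chain rule and, on bounded functions, the Leibniz rule. Every Lipschitz function $u$ belongs to $\mathcal D(\mathcal E)$ and satisfies
$$\Gamma(u)\le|Du|^2\qquad m\text{-a.e.}\tag{1.2}$$
The Laplacian is the self-adjoint operator such that
$$-\int_Sv\,\Delta u\,dm=\int_S\Gamma(u,v)\,dm,\qquad u\in\mathcal D(\Delta),\ v\in\mathcal D(\mathcal E).\tag{1.3}$$
If $u\in\mathcal D(\Delta)$ is Lipschitz and positive, then $\log u\in\mathcal D(\Delta)$ and
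$$\Delta\log u=\frac{\Delta u}u-\Gamma(\log u).\tag{1.4}$$

**The heat flow.** The semigroup $P_r=e^{r\beta\Delta/2}$ is strongly continuous on $L^2(m)$ and preserves constant upper and lower bounds. For $r>0$, the map $r\mapsto P_rf$ is $C^1$ in $L^2(m)$, takes values in $\mathcal D(\Delta)$, and has derivative $\frac\beta2\Delta P_rf$.

The curvature bound enters only through the Lipschitz regularisation of [4], section 6: for each $\delta>0$ there is $C_\delta$ such that
$${\rm Lip}(P_rf)\le C_\delta\|f\|_\infty\qquad\text{for all }f\in L^\infty(m),\ r\ge\delta.\tag{1.5}$$
We always take the Lipschitz representative of $P_rf$. By Ascoli-Arzelà, it is jointly continuous in $r>0$ and $x\in S$.

**The test functions.** These are the same as in [9]. Let $V^1_\infty$ be the space of the $u\in\mathcal D(\mathcal E)$ for which the norm $\|u\|_\infty+\|\Gamma(u)^{1/2}\|_\infty$ is finite. Let $V^2_\infty$ be the space of the $u\in V^1_\infty\cap\mathcal D(\Delta)$ with bounded Laplacian, with $\|\Delta u\|_\infty$ added to the norm. We put
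$$\mathcal T=C^1([t,0],V^1_\infty)\cap C([t,0],V^2_\infty).$$

**The action.** A curve $\mu\colon[t,0]\to\mathcal P(S)$ is *admissible* if it is continuous and every $\mu_s$ has a density $\rho_s$. For such a curve and $\phi\in\mathcal T$, set
$$\mathcal L_\mu(\phi)=\int_S\phi_0\,d\mu_0-\int_S\phi_t\,d\mu_t-\int_t^0ds\int_S\Big[\partial_s\phi_s+\frac\beta2\Delta\phi_s\Big]d\mu_s,$$
$$\|\phi\|^2_{\mathcal V(\mu)}=\int_t^0ds\int_S\Gamma(\phi_s)\,d\mu_s,$$
$$\Big\|\dot\mu-\frac\beta2\Delta\mu\Big\|_{\mathcal V'(\mu)}=\sup\big\{\mathcal L_\mu(\phi):\phi\in\mathcal T,\ \|\phi\|_{\mathcal V(\mu)}\le1\big\}.$$
The boundary terms in $\mathcal L_\mu$ are present in formula (2.12) of [9] and omitted in its formula (4). This makes no difference to theorem 1, because its proof only uses test functions which vanish near $t$ and $0$.

For $t\le a\le b\le0$, we define the action between $a$ and $b$ as
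$$A(a,b)=\sup_\phi\big\{2\mathcal L_\mu(\phi)-\|\phi\|^2_{\mathcal V(\mu)}\big\},$$
where $\phi\in\mathcal T$ vanishes for $s$ outside a compact subset of $(a,b)$. In particular, $A\ge0$ and $A(a,a)=0$. The expression in braces is additive on test functions with disjoint supports in time, which gives the first inequality below. The second one follows from $2xy-y^2\le x^2$.
$$A(a,b)+A(b,c)\le A(a,c)\le\Big\|\dot\mu-\frac\beta2\Delta\mu\Big\|^2_{\mathcal V'(\mu)},\qquad a\le b\le c.\tag{1.6}$$

## §2. The Hopf-Cole transform

**Lemma 2.1.** *Let $\mu$ be admissible and let $t\le a<b\le0$. If $f\in L^\infty(m)$ satisfies $f\ge c$ for some $c>0$, then*
$$A(a,b)\ge2\beta\int_S\log f\,d\mu_b-2\beta\int_S\log(P_{b-a}f)\,d\mu_a.\tag{2.1}$$

**Proof.** **Step 1. The test function.** Take $k\in C^\infty_c(0,+\infty)$, nonnegative and with integral 1, and extend it by zero. Set $k_\epsilon(r)=\epsilon^{-1}k(r/\epsilon)$ and $f^\epsilon=\int_0^\infty k_\epsilon(r)P_rf\,dr$. For $s\in[a,b]$, define
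$$u_s=P_{b-s}f^\epsilon=\int_0^\infty k_\epsilon(r+s-b)\,P_rf\,dr,\qquad\phi_s=\beta\log u_s.$$
Only the $r$ in a fixed compact subset of $(0,+\infty)$ contribute to the last integral, and derivatives in $s$ fall on $k_\epsilon$. By (1.5), each $\partial_s^ju_s$ is therefore bounded and Lipschitz on $S$, uniformly in $s$. Since $u\ge c$, the same holds for each $\partial_s^j\phi_s$. By Taylor's formula, $s\mapsto\phi_s$ is $C^1$ for the norm $\|\cdot\|_\infty+{\rm Lip}(\cdot)$, and so it is $C^1$ in $V^1_\infty$ by (1.2).

From $\partial_su_s=-\frac\beta2\Delta u_s$ and (1.4) we obtain
$$\partial_s\phi_s+\frac\beta2\Delta\phi_s=-\frac12\Gamma(\phi_s),\qquad s\in(a,b).\tag{2.2}$$
Solving (2.2) for $\Delta\phi_s$ shows that $s\mapsto\Delta\phi_s$ is continuous in $L^\infty(m)$. Hence $\eta\phi\in\mathcal T$ for every $\eta\in C^\infty_c(a,b)$.

**Step 2. The estimate.** Suppose that $0\le\eta\le1$. The inequality below is the definition of $A$, and the equality is (2.2).
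$$A(a,b)\ge2\mathcal L_\mu(\eta\phi)-\|\eta\phi\|^2_{\mathcal V(\mu)}=-2\int_a^b\eta'\,ds\int_S\phi_s\,d\mu_s+\int_a^b(\eta-\eta^2)\,ds\int_S\Gamma(\phi_s)\,d\mu_s.$$
We discard the last term, which is nonnegative. Choose $\eta$ increasing from 0 to 1 on $(a,a+\delta)$, decreasing from 1 to 0 on $(b-\delta,b)$, and equal to 1 in between. The function $s\mapsto\int_S\phi_s\,d\mu_s$ is continuous on $[a,b]$, so letting $\delta\to0$ gives
$$A(a,b)\ge2\int_S\phi_b\,d\mu_b-2\int_S\phi_a\,d\mu_a.$$
This is (2.1) for $f^\epsilon$.

As $\epsilon\to0$, we have $f^\epsilon\to f$ and $P_{b-a}f^\epsilon\to P_{b-a}f$ in $L^2(m)$, and all these functions take values in $[c,\|f\|_\infty]$. Since $\mu_a,\mu_b\ll m$, dominated convergence gives (2.1) for $f$. ∎

## §3. The integral maximum principle

No curve of measures appears in this section. The first lemma is well known (see [3], section 3); we include its proof, which is short.

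**Lemma 3.1.** *Let $\psi\in C(S)$ and $q_r=Q_r\psi$. Then $q_r\le\psi$, and $q$ is Lipschitz on $[\delta,+\infty)\times S$ for every $\delta>0$. At each point $(r,x)$ where $\partial_rq_r(x)$ exists,*
$$\partial_rq_r(x)+\frac12|Dq_r|^2(x)\le0.\tag{3.1}$$

**Proof.** Taking $z=x$ in the definition gives $q_r\le\psi$. Since $S$ is bounded, on $[\delta,+\infty)\times S$ the function $q$ is a minimum of equi-Lipschitz functions, and so it is Lipschitz.

By the triangle inequality and Cauchy-Schwarz, $\frac{d^2(x,z)}{r+\tau}\le\frac{d^2(y,z)}r+\frac{d^2(x,y)}\tau$. Using this as it stands, and again with $x,y$ exchanged and $r-\tau$ in place of $r$, we get for $0<\tau<r$
$$q_{r+\tau}(x)-\frac{d^2(x,y)}{2\tau}\le q_r(y)\le q_{r-\tau}(x)+\frac{d^2(x,y)}{2\tau}.$$
Let $\lambda=-\partial_rq_r(x)$, which is nonnegative because $q$ is nonincreasing in $r$. Subtracting $q_r(x)$ yields
$$|q_r(y)-q_r(x)|\le\lambda\tau+o(\tau)+\frac{d^2(x,y)}{2\tau},$$
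where $o(\tau)$ does not depend on $y$. Given $p>0$, take $\tau=d(x,y)/p$ and let $y\to x$. We find $|Dq_r|(x)\le\frac\lambda p+\frac p2$. The infimum of the right hand side over $p$ is $\sqrt{2\lambda}$, which proves (3.1). ∎

**Lemma 3.2.** *For all $\psi\in C(S)$, $f\in L^\infty(m)$ and $h>0$,*
$$\int_S(P_hf)^2\,e^{-2\psi/\beta}\,dm\le\int_Sf^2\,e^{-2Q_h\psi/\beta}\,dm.\tag{3.2}$$

**Proof.** For $r\in(0,h]$, set
$$u_r=P_{h-r}f,\qquad q_r=Q_r\psi,\qquad w_r=e^{-2q_r/\beta},\qquad N(r)=\int_Su_r^2\,w_r\,dm.$$
By lemma 3.1 and the properties of $P$, the function $N$ is continuous on $(0,h]$ and locally Lipschitz on $(0,h)$. By Fubini, for almost every $r$ the derivative $\partial_rq_r(x)$ exists for $m$-a.e. $x$. At such an $r$, dominated convergence gives the first line below. The second line comes from (1.3) with $v=u_rw_r$, together with (3.1) and (1.2). The third one is the Leibniz and chain rules.
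$$\begin{aligned}
N'(r)&=\int_S\Big[-\beta\,u_rw_r\,\Delta u_r-\frac2\beta\,u_r^2w_r\,\partial_rq_r\Big]dm\\
&\ge\int_S\Big[\beta\,\Gamma(u_r,u_rw_r)+\frac1\beta\,u_r^2w_r\,\Gamma(q_r)\Big]dm\\
&=\int_S\Big[\beta\,\Gamma(u_r)-2u_r\,\Gamma(u_r,q_r)+\frac1\beta\,u_r^2\,\Gamma(q_r)\Big]w_r\,dm.
\end{aligned}$$
The last bracket is nonnegative, since $|\Gamma(u_r,q_r)|\le\Gamma(u_r)^{1/2}\Gamma(q_r)^{1/2}$. Thus $N$ is nondecreasing. Recalling that $q_r\le\psi$, we have
$$\int_S(P_{h-r}f)^2\,e^{-2\psi/\beta}\,dm\le N(r)\le N(h).$$
Letting $r\to0$ gives (3.2). ∎

## §4. Proof of theorem 1

**Lemma 4.1.** *Let $\mu$ be admissible, let $t\le a<b\le0$, and suppose that ${\rm Ent}_m(\mu_a)<+\infty$. Then (2) holds.*

**Proof.** Let $h=b-a$, $\psi\in C(S)$ and $n\ge1$. We define
$$g_n=\min\{n,\max\{\rho_b,1/n\}\},\qquad f=\sqrt{g_n}\,e^{Q_h\psi/\beta},\qquad v=(P_hf)^2\,e^{-2\psi/\beta}.$$
(Under the hypotheses of [9], one can simply use $\rho_b$ instead of $g_n$.) With this choice of $f$, lemma 2.1 reads
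$$A(a,b)\ge\beta\int_S\log g_n\,d\mu_b-\beta\int_S\log v\,d\mu_a+2\Big[\int_SQ_h\psi\,d\mu_b-\int_S\psi\,d\mu_a\Big],\tag{4.1}$$
while lemma 3.2 reads
$$\int_Sv\,dm\le\int_Sg_n\,dm\le1+\frac1n.$$
Integrating the elementary inequality $\rho_a\log v\le\rho_a\log\rho_a-\rho_a+v$, we deduce that
$$\int_S\log v\,d\mu_a\le{\rm Ent}_m(\mu_a)+\frac1n.$$
The functions $\rho_b\log g_n$ are bounded below by $-1/e$ and converge pointwise to $\rho_b\log\rho_b$. We can thus let $n\to\infty$ in (4.1) by Fatou's lemma, obtaining
$$A(a,b)+\beta\,{\rm Ent}_m(\mu_a)\ge\beta\,{\rm Ent}_m(\mu_b)+2\Big[\int_SQ_h\psi\,d\mu_b-\int_S\psi\,d\mu_a\Big].$$
By (1.1), the supremum of the last term over $\psi$ is $W_2^2(\mu_a,\mu_b)/h$. ∎

**Proof of theorem 1.** By (1.6) and lemma 4.1 with $a=t$, every $\mu_s$ has finite entropy. Hence
$$G(s)=A(t,s)-\beta\,{\rm Ent}_m(\mu_s)$$
is finite on $[t,0]$. Since $A(a,b)\le A(t,b)-A(t,a)$ by (1.6), lemma 4.1 gives
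$$W_2^2(\mu_a,\mu_b)\le(b-a)\,[G(b)-G(a)],\qquad t\le a<b\le0.\tag{4.2}$$
In particular, $G$ is nondecreasing. For non-overlapping intervals $[a_i,b_i]\subset[t,0]$, formula (4.2) and Cauchy-Schwarz imply
$$\sum_iW_2(\mu_{a_i},\mu_{b_i})\le\Big[\sum_i(b_i-a_i)\Big]^{1/2}[G(0)-G(t)]^{1/2}.$$
Subdividing the intervals, we see that the same bound holds for the sum of the lengths of $\mu$ on them. The length of $\mu$ on $[t,s]$ is therefore an absolutely continuous function of $s$, and so $\mu$ is absolutely continuous.

Dividing (4.2) by $(b-a)^2$ and letting $b\to a$, we get $\|\dot\mu_s\|^2\le G'(s)$ for almost every $s$. Since $G$ is monotone, it follows that
$$\int_t^0\|\dot\mu_s\|^2ds\le G(0)-G(t)=A(t,0)-\beta\,{\rm Ent}_m(\mu_0)+\beta\,{\rm Ent}_m(\mu_t).$$
Thus $\mu\in AC^2$, and (3) follows from (1.6). ∎

## §5. Minimal characteristics

**Proof of corollary 1.** We use the direct method, as in [13] and [9], and we may suppose that the infimum is finite. Let $\mu^n$ be a minimising sequence, with densities $\rho^n_s$, and let
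$$M_n=\Big\|\dot\mu^n-\frac\beta2\Delta\mu^n\Big\|_{\mathcal V'(\mu^n)}.$$
Since $F$ and $U$ are bounded, we can assume that $M_n$ is bounded. We apply lemma 4.1 first with $a=t$ and then with a general $a$. This gives a constant $C$ such that, for all $n$, $s$ and $a<b$,
$${\rm Ent}_m(\mu^n_s)\le C,\qquad W_2^2(\mu^n_a,\mu^n_b)\le C(b-a).$$
By Ascoli-Arzelà, a subsequence converges uniformly to a continuous curve $\mu$ with $\mu_t=\nu$. The entropy bound passes to the limit, so $\mu$ is admissible.

The same bound makes the densities uniformly integrable. Hence $\rho^n_s\to\rho_s$ weakly in $L^1(m)$ for every $s$. For fixed $\phi\in\mathcal T$, dominated convergence in $s$ now gives
$$\mathcal L_{\mu^n}(\phi)\to\mathcal L_\mu(\phi),\qquad\|\phi\|_{\mathcal V(\mu^n)}\to\|\phi\|_{\mathcal V(\mu)}.$$
Passing to the limit in $\mathcal L_{\mu^n}(\phi)\le M_n\|\phi\|_{\mathcal V(\mu^n)}$, we find
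$$\Big\|\dot\mu-\frac\beta2\Delta\mu\Big\|_{\mathcal V'(\mu)}\le\liminf_{n\to\infty}M_n.$$
The terms containing $F$ and $U$ are continuous under uniform convergence, so $\mu$ is a minimiser. ∎
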